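# The chromatic number of the Cayley table of every finite group

Claude

*Autonomous unpublished manuscript*

**Abstract.** The chromatic number of a Latin square is the least number of partial transversals that partition its cells. We determine it for the Cayley table of every finite group $G$: it is $|G|+2$ if the Sylow 2-subgroups of $G$ are nontrivial and cyclic, and $|G|$ otherwise. This proves the conjecture of Cavenagh–Kuhl and of Besharati, Goddyn, Mahmoodian and Mortezaeefar for all group tables. The formula was previously known for abelian groups, dihedral groups, and groups whose tables have a transversal.

## 1. Introduction

A *partial transversal* of a Latin square $L$ is a set of cells no two of which share a row, a column or a symbol. It is a *transversal* if it meets every row. Let $\chi(L)$ be the least number of partial transversals that partition $L$. For a finite group $G$, let $\chi(G)$ be this number for its Cayley table, in which the cell $(x,y)$ has symbol $xy$.

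Cavenagh and Kuhl [4] and Besharati, Goddyn, Mahmoodian and Mortezaeefar [2] conjectured that a Latin square of order $n$ has $\chi(L)\le n+1$ if $n$ is odd and $\chi(L)\le n+2$ if $n$ is even.

### Previous results

Let $G$ be a group of order $n$.

* We have $\chi(G)=n$ if and only if the Sylow 2-subgroups of $G$ are trivial or non-cyclic. This is the Hall–Paige conjecture [10], proved by Wilcox, Evans and Bray [14, 5, 3]. All other groups have $\chi(G)\ge n+2$.
* The bound $\chi(G)\le n+2$ was proved for cyclic groups in [4, 2], for abelian groups by Goddyn, Halasz and Mahmoodian [8], and recently for dihedral groups by Shokri and Akbari [13].
* For arbitrary groups, [8] proves that $\chi(G)\le 3n/2$ when $n\ge3$, and that $\chi(G)\le n+2n/t$, where $t$ is the order of a Sylow 2-subgroup.
* Hypergraph colouring theorems give $\chi(L)\le n+o(n)$ for all Latin squares (Pippenger and Spencer [12]). Work of Molloy and Reed, and of Kang, Kühn, Methuku and Osthus, reduces the error term to $O(n^{2/3-1/100})$; see the survey [11].
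* Goddyn and Halasz [7] proved that every group table has a partial transversal of size $n-1$. This is a necessary condition for $\chi(G)\le n+2$.

### New results

**Theorem 1.** *Let $G$ be a group of order $n$ whose Sylow 2-subgroups are nontrivial and cyclic. Then the Cayley table of $G$ can be partitioned into $n$ partial transversals of size $n-1$ and two partial transversals of size $n/2$.*

**Theorem 2.** *For every finite group $G$,*
$$
\chi(G)=\begin{cases}|G|+2&\text{if the Sylow 2-subgroups of $G$ are nontrivial and cyclic},\\ |G|&\text{otherwise.}\end{cases}
$$

Theorem 2 removes the abelian hypothesis from the first main theorem of [8], and replaces the bound $3n/2$ in the second by the exact value. A consequence for diagonal graphs is given in Section 7.

The proof of Theorem 1 uses two results from group theory.

* **Burnside** [9, Theorem 14.3.1]: a finite group with a cyclic Sylow 2-subgroup $P$ has a normal subgroup of odd order with quotient isomorphic to $P$.
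* **Feit–Thompson** [6]: groups of odd order are solvable.

### Method

As in [8], we cut the table into $n/2$ pieces, each of which becomes 2-colourable when two cells are removed. The removed cells must then be coloured with two further colours. In the Latin square graph, each of our pieces induces one Möbius ladder together with bipartite prisms. Such pieces appear in [7] and [13]. We construct them by lifting through normal subgroups, an idea that goes back to [10].

The difficulty is to control the removed cells. For a kernel of order at least 5, linear algebra suffices. For a kernel of order 3 it does not. We therefore carry a second structure through the induction, which covers the table *three* times. A triple cover of a quotient of $G$ by a kernel of order 3 can be converted into the required partition for $G$.

## 2. The folded table

In Sections 2–6, $G$ is a group of order $n=2q$ with nontrivial cyclic Sylow 2-subgroups, and $\tau\in G$ is an involution.

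Define a bipartite multigraph $B=B(G,\tau)$ as follows. Its *row vertices* are the $q$ cosets $x\langle\tau\rangle$, and its *column vertices* are the $q$ cosets $\langle\tau\rangle y$. Its edges are the pairs of cells
$$[x,y]=\{(x,y),\,(x\tau,\tau y)\}.$$
The edge $[x,y]$ joins $x\langle\tau\rangle$ to $\langle\tau\rangle y$ and has *symbol* $xy$. The $nq$ edges partition the cells of the table. A subgraph is *rainbow* if its edges have distinct symbols.

Exactly two edges join $x\langle\tau\rangle$ to $\langle\tau\rangle y$, namely $[x,y]$ and $[x\tau,y]=[x,\tau y]$. We regard two parallel edges as a cycle of length 2.

Choose a representative of each vertex. Call an edge *crossed* if it equals $[x\tau,y]$, where $x$ and $y$ are the chosen representatives of its ends. Changing the representative of a vertex changes the status of every edge at that vertex. Hence the parity of the number of crossed edges on a cycle does not depend on the choices. Call a cycle *twisted* if this number is odd.

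On a path or an untwisted cycle, representatives can be chosen successively so that no edge is crossed. On a twisted cycle they can be chosen so that only the last edge is crossed. Thus a twisted cycle has the form
$$
[x_1,y_1],\ [x_2,y_1],\ [x_2,y_2],\ \dots,\ [x_k,y_k],\ [x_1\tau,y_k]. \tag{1}
$$

**Lemma 3.** *Let $R$ be a rainbow subgraph of $B$ with $s$ edges, maximum degree at most 2, and no twisted cycle. Then its $2s$ cells split into two partial transversals of size $s$.*

*Proof.* Choose representatives so that no edge of $R$ is crossed, and write each edge as $[x,y]$ using them. As $R$ is bipartite with maximum degree at most 2, its edges can be properly coloured red and blue. Let $T_1$ contain $(x,y)$ for each red edge and $(x\tau,\tau y)$ for each blue edge. Let $T_2$ consist of the remaining cells.

The cells of $T_1$ have distinct symbols because $R$ is rainbow. If two edges meet at the row vertex with representative $x$, then one is red and one is blue, so their cells in $T_1$ lie in the different rows $x$ and $x\tau$. The same holds for columns. So $T_1$ is a partial transversal, and by symmetry so is $T_2$. ∎

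A *ladder* is a rainbow spanning 2-regular subgraph of $B$ with exactly one twisted cycle, called its *core*. It has $n$ edges. A *rooted ladder* is a ladder with a distinguished edge of its core, called the *root*. A *linear forest* is a vertex-disjoint union of paths.

**Definition.** A *forest system* is a partition of the edges of $B$ into $q$ rooted ladders whose roots form a rainbow linear forest.

**Lemma 4.** *If $B$ has a forest system, then the conclusion of Theorem 1 holds for $G$.*

*Proof.* Apply Lemma 3 to each of the $q$ ladders with its root deleted, and to the forest of $q$ roots. ∎

We now define the auxiliary structure. Call a set $S$ of edges of a cycle $C$ *sparse* if

* $4\mid n$ and $S\ne E(C)$, or
* $4\nmid n$ and $S$ is a matching.

In both cases a single edge is sparse, and a sparse set is a proper subset of $E(C)$.

**Definition.** A *triple system* is a list of $3q$ rooted ladders $(F_i,r_i)$, with repetitions allowed, such that:

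* **(T1)** every edge of $B$ lies in $F_i$ for exactly three indices $i$;
* **(T2)** every vertex is an end of $r_i$ for at most three indices $i$, and every element of $G$ is the symbol of $r_i$ for at most three indices $i$;
* **(T3)** any two cores are equal or edge-disjoint.

For a core $C$, let $I(C)$ be the set of indices $i$ such that $F_i$ has core $C$. By (T1), $|I(C)|\le3$. The system is *separated* if, for every core $C$, the roots $r_i$ with $i\in I(C)$ are distinct and form a sparse set in $C$.

In particular, a triple system whose $3q$ cores are pairwise edge-disjoint is separated.

## 3. Initial cases

**Lemma 5.** *Let $G=\mathbb Z_{2q}$, where $q=3$ or $q=2^\ell$ with $\ell\ge0$. Then $B$ has a forest system and a triple system. If $q>1$, the triple system can be taken to be separated.*

*Proof.* Here $\tau=q$. Put $e(x,\delta)=[x,x+\delta]$, where $x$ is read modulo $q$ and $\delta$ modulo $2q$. This edge has row vertex $x \bmod q$, column vertex $x+\delta\bmod q$, and symbol $2x+\delta\bmod 2q$.

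For $0\le d<q$, let $F_d$ consist of the edges with $\delta\in\{2d,2d+1\}$. These subgraphs are rainbow and partition the edges of $B$. The listing
$$e(0,2d+1),\ e(1,2d),\ e(1,2d+1),\ \dots,\ e(q-1,2d+1),\ e(q,2d)$$
has the form (1). So $F_d$ is a twisted Hamilton cycle, and hence a ladder equal to its own core.

*Forest system.* Put $\varepsilon_d=0$ for $d<q/2$ and $\varepsilon_d=1$ otherwise. Root $F_d$ at $e(d,2d+\varepsilon_d)$, which has symbol $4d+\varepsilon_d$. If the symbols for $d$ and $d'$ agree, then $\varepsilon_d=\varepsilon_{d'}$ by parity. Hence $|4d-4d'|<2q$, and so $d=d'$.

The row vertices of the roots are distinct. Their column vertices $3d+\varepsilon_d$ take each value at most twice. If $q$ is a power of 2, this is because 3 is invertible modulo $q$; if $q=3$, the values are $0,0,1$. So the roots form a rainbow union of disjoint paths, each with at most two edges.

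*Triple system.* List each $F_d$ three times, with roots $e(d+c,2d+\varepsilon)$, where
$$
(c,\varepsilon)\in\begin{cases}\{(0,0),(1,0),(2,0)\}&\text{if }q\in\{1,3\},\\ \{(0,0),(0,1),(1,1)\}&\text{if $q$ is even.}\end{cases}
$$
Conditions (T1) and (T3) are clear. For (T2), each pair $(c,\varepsilon)$ uses every row vertex once. The integers $3d+c+\varepsilon$ run through $0,\dots,3q-1$, so every column vertex is used three times.

The symbols are $4d+2c+\varepsilon \bmod 2q$. For odd $q$, they are distinct for each fixed pair $(c,\varepsilon)$. For even $q$, the integers $4d+2c+\varepsilon$ are distinct and lie in $[0,4q)$, so every symbol is used at most twice. This proves (T2).

If $q=3$, the three roots on $F_d$ form a matching. If $q$ is even, they are three distinct edges of a cycle of length at least 4. In both cases the system is separated. ∎

Now let $G=S_3=\langle\rho,\tau\rangle$, with $\rho$ of order 3. For $i,j\in\mathbb Z_3$ put
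$$e_{ij}=[\rho^i,\rho^j],\qquad f_{ij}=[\rho^i\tau,\rho^j].$$
These edges have symbols $\rho^{i+j}$ and $\rho^{i-j}\tau$ respectively. With the powers of $\rho$ as representatives, the crossed edges are the $f_{ij}$.

**Lemma 6.** *Theorem 1 holds for $S_3$.*

*Proof.* The edges $f_{20},f_{10},f_{11},e_{01},e_{02}$ form a path with symbols $\rho^2\tau,\rho\tau,\tau,\rho,\rho^2$. Adding the same $s\in\mathbb Z_3$ to all subscripts gives three rainbow paths. They partition all edges other than $e_{00},e_{11},e_{22}$, and these three form a rainbow matching. Apply Lemma 3 to the three paths and the matching. ∎

We shall also use the following subgraphs of $B(S_3,\tau)$:
$$F_{ij}=\{e_{i+s,\,j+s},\ f_{i+s,\,j-s}: s\in\mathbb Z_3\}. \tag{2}$$
Each is rainbow. It consists of the twisted 2-cycle $C_{ij}=\{e_{ij},f_{ij}\}$ and a disjoint 4-cycle with two crossed edges. So $F_{ij}$ is a ladder with core $C_{ij}$. For each fixed $j$, the ladders $F_{0j},F_{1j},F_{2j}$ partition the edges.

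## 4. Lifts

Let $N$ be an abelian normal subgroup of $G$ of odd order $m$. Write $\bar G=G/N$ and $\bar B=B(\bar G,\bar\tau)$. Note that $4$ divides $|\bar G|$ if and only if it divides $n$. The quotient map sends vertices, edges and symbols of $B$ to those of $\bar B$. We say that an object lies *above* its image. When elements of $N$ serve as coordinates, we write $N$ additively.

The edges above $[\bar x,\bar y]$ are the edges $[xu,vy]$ with $u,v\in N$. They form a complete bipartite graph $K_{m,m}$, which we call a *block*. The symbol of $[xu,vy]$ is $xuvy$, so two edges of a block have the same symbol exactly when they have the same value of $u+v$. As $m$ is odd, the equations
$$v=u+c\qquad(c\in N) \tag{3}$$
partition the block into $m$ rainbow perfect matchings.

A *lift* of a subgraph $R\subseteq\bar B$ is obtained by choosing a rainbow perfect matching in the block above each edge of $R$. A *resolution* of $R$ is a partition of all edges above $R$ into $m$ lifts. By (3), a lift or resolution of a subgraph of $R$ extends to one of $R$. Lifting preserves degrees, takes rainbow graphs to rainbow graphs, and takes linear forests to linear forests.

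Choose representatives in $B$ that lie above the chosen representatives in $\bar B$. Then an edge is crossed exactly when its image is. Every cycle in a lift of a cycle $C$ winds some number $s$ of times around $C$. It is therefore twisted if and only if $C$ is twisted and $s$ is odd.

Call a lift of a twisted cycle *good* if it contains exactly one twisted cycle, and call this cycle its core. We have shown:

> **(∗)** A lift of a ladder which is good above the core is a ladder. Its core is the core of that good lift.

**Lemma 7 (gluing).** *Let $(F_i)$ be a list of ladders of $\bar B$ in which every edge occurs exactly $m$ times and any two cores are equal or edge-disjoint. Suppose that a resolution of each core $C$ is given, and that the indices $i$ with core $C$ are assigned distinct good lifts $L_i$ from this resolution. Then the edges of $B$ can be partitioned into ladders $\hat F_i$ such that $\hat F_i$ has the same core as $L_i$.*

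*Proof.* For each edge $e$ of $\bar B$, partition its block into $m$ rainbow perfect matchings. If $e$ lies on a core, that core is unique, and we use the partition given by its resolution. Otherwise we use (3).

Assign these matchings bijectively to the $m$ indices $i$ with $e\in F_i$. Do this so that each $i$ whose core contains $e$ receives its matching from $L_i$; these prescribed matchings are distinct. Let $\hat F_i$ be the union of the matchings assigned to $i$, and apply (∗). ∎

### Coordinates above a twisted cycle

Write a twisted cycle $C$ of $\bar B$ in the form (1), and choose preimages $x_j,y_j\in G$ of its representatives. Give the vertex $x_ju\langle\tau\rangle$ the coordinate $u$, and the vertex $\langle\tau\rangle vy_j$ the coordinate $v$. Let $\alpha(u)=\tau u\tau$, an automorphism of $N$ with $\alpha^2=1$.

Above the last edge of $C$, the edge with coordinates $(u,v)$ is $[x_1u\tau,vy_k]$, and its symbol is $x_1\tau\alpha(u)vy_k$. So a matching in a block is rainbow exactly when the following quantity takes distinct values on its edges:
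$$
\alpha(u)+v\ \text{ above the last edge of }C,\qquad u+v\ \text{ above every other edge of }C. \tag{4}
$$

Following a lift once around $C$, starting above the first row vertex, defines a permutation of $N$, which we call the *return map*. The lift is good exactly when its return map has exactly one orbit of odd length.

## 5. Kernels of order at least five

In this section $N$ is elementary abelian of odd order $m\ge5$. Identify it with the additive group of the field $\mathbb F_m$. The map $\alpha$ is additive but need not be $\mathbb F_m$-linear.

**Lemma 8.** *There are $\lambda,\mu\in\mathbb F_m\setminus\{0,-1\}$ with $\mu\ne\pm\lambda$ such that $u\mapsto\alpha(u)-\lambda u$ and $u\mapsto\alpha(u)+\mu u$ are bijections.*

*Proof.* If $m$ is prime then $\alpha=\pm1$. Take $(\lambda,\mu)=(2,1)$ if $\alpha=1$, and $(\lambda,\mu)=(1,2)$ if $\alpha=-1$.

Otherwise $m\ge9$. The set $D=\{\alpha(u)/u:u\ne0\}$ has at most $(m-1)/2$ elements, since $u$ and $-u$ give the same value. As $(m-1)/2+4<m$, we can choose
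$$\lambda\notin D\cup\{0,-1\},\qquad \mu\notin(-D)\cup\{0,-1,\lambda,-\lambda\}.$$
The two additive maps then have trivial kernel. ∎

Fix such $\lambda$ and $\mu$. Let $C$ be a twisted cycle of $\bar B$, with coordinates as in Section 4. For $a,b\in N$, let $Z_C(a,b)$ be the copy of $C$ above $C$ whose row vertices all have coordinate $a$ and whose column vertices all have coordinate $\mu a+b$. Any edge of $Z_C(a,b)$ determines $(a,b)$, so these $m^2$ cycles are pairwise edge-disjoint.

**Lemma 9.** *Fix $b\in N$.*

1. *There is a resolution of $C$ into good lifts $L_C(a,b)$, $a\in N$, such that $L_C(a,b)$ has core $Z_C(a,b)$.*
2. *Above each edge of $C$, the edges of the cycles $Z_C(a,b)$, $a\in N$, form a rainbow perfect matching.*

*Proof.* Define $L_C(a,b)$ by
$$
v-(\mu a+b)=\begin{cases}-\lambda(u-a)&\text{above the last edge},\\ \phantom{-}\lambda(u-a)&\text{above every other edge.}\end{cases}
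$$
These equations define perfect matchings because $\lambda\ne0$. By (4) they are rainbow, because $\alpha-\lambda$ and $1+\lambda$ are bijective.

The return map is $u\mapsto2a-u$. It fixes $a$, and all its other orbits have length 2. So the lift is good, and its core is $Z_C(a,b)$.

The defining equations can be written as $v\pm\lambda u=(\mu\pm\lambda)a+b$. Since $\mu\pm\lambda\ne0$, each edge above $C$ lies in $L_C(a,b)$ for exactly one $a$. This proves part 1.

The edges in part 2 form the perfect matching $v=\mu u+b$. It is rainbow by (4), because $\alpha+\mu$ and $1+\mu$ are bijective. ∎

**Proposition 10.** *Let $N$ be elementary abelian of odd order $m\ge5$.*

* **(a)** *If $\bar B$ has a forest system, then so does $B$.*
* **(b)** *If $\bar B$ has a triple system, then $B$ has a separated triple system.*
* **(c)** *If $\bar G\cong S_3$, then $B$ has a forest system.*

*Proof.* Let $(F,r)$ be a rooted ladder of $\bar B$ with core $C$, and let $b\in N$. Extend the resolution of Lemma 9 to a resolution of $F$. By (∗), this partitions the edges above $F$ into $m$ ladders with cores $Z_C(a,b)$. Root each of them at the edge of its core above $r$. By Lemma 9, these roots form a rainbow perfect matching above $r$.

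**(a)** Apply this construction with $b=0$ to every member of the forest system. The new ladders partition the edges of $B$. The new roots form a lift of the old forest of roots, and so form a rainbow linear forest.

**(b)** For each core $C$, fix one system of coordinates and choose distinct elements $b_i\in N$ for the at most three indices $i\in I(C)$. Apply the construction to $(F_i,r_i)$ with $b=b_i$.

Condition (T1) is inherited. The roots arising from the index $i$ use each vertex above an end of $r_i$ once, and each symbol above the symbol of $r_i$ once. So (T2) is inherited too. The new cores are pairwise edge-disjoint, by (T3) for the old system and the choice of the $b_i$. Hence the new list is a separated triple system.

**(c)** Put $h=(m+1)/2$. Arrange the elements of $N$ around a circle, and let $A_0,A_1,A_2$ be three consecutive arcs of $h$ elements, each starting just after the previous one ends. Since $m\le3h\le2m$, every element of $N$ lies in one or two of these arcs.

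We use the ladders (2). Let $\rho$ now denote a fixed preimage in $G$ of the generator of order 3. For $i\in\{0,1,2\}$ and $j\in\{0,1\}$, take coordinates above $C_{ij}$ using $x_1=\rho^i$ and $y_1=\rho^j$. Form a list containing

* one copy of $F_{i0}$ for each $a\in A_i$, and
* one copy of $F_{i1}$ for each $a\in N\setminus A_i$.

Every edge of $\bar B$ occurs $h+(m-h)=m$ times, and the six cycles $C_{ij}$ are edge-disjoint. Assign the lift $L_{C_{ij}}(a,0)$ to the copy of $F_{ij}$ indexed by $a$. Lemma 7 partitions the edges of $B$ into ladders with cores $Z_{C_{ij}}(a,0)$. Root each ladder at the edge of its core above $e_{i0}$ if $j=0$, and above $f_{i1}$ if $j=1$.

The six edges $e_{i0},f_{i1}$ have distinct symbols. Roots above the same edge have distinct symbols by Lemma 9. So the set of roots is rainbow.

The root indexed by $(i,j,a)$ joins the row vertex with coordinate $a$ above row $i$ to the column vertex with coordinate $\mu a$ above column $j$. Each pair $(i,a)$ occurs for exactly one $j$, so every row vertex meets exactly one root. Each pair $(j,a)$ occurs for at most two values of $i$, so every column vertex meets at most two roots. The roots therefore form a linear forest. ∎

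## 6. Kernels of order three

In this section $|N|=3$, so $\alpha=\pm1$. If $4\mid n$, then $\tau$ is a square in a cyclic Sylow 2-subgroup, and so acts trivially on $N$. Thus
$$\alpha=-1\ \text{ implies }\ 4\nmid n. \tag{5}$$

The perfect matchings of a block are $v=\pm u+c$, and only the three matchings (3) are rainbow. Hence every edge of a block lies in exactly one rainbow perfect matching of that block.

The group $N$ acts on $B$ by *translations* $\nu[x,y]=[\nu x,y]$. Translations preserve blocks, rainbow subgraphs and twisted cycles, and they fix every column vertex. The action is regular on the three row vertices above any row vertex, and on the three symbols above any symbol. A nontrivial translation adds a nonzero constant to the coordinate $u$ in each block, so it permutes the three matchings (3) cyclically. Consequently, **the three translates of any lift form a resolution.**

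**Lemma 11.** *Let $C$ be a twisted cycle of $\bar B$.*

1. *Suppose $\alpha=1$. Let $S$ be a proper subset of $E(C)$, and prescribe one edge above each edge of $S$. Then some good lift of $C$ is a single cycle containing all the prescribed edges.*
2. *Suppose $\alpha=-1$. Prescribe one vertex above each vertex of $C$. Then the copy of $C$ above $C$ through these vertices is the core of a good lift.*
3. *In either case, if $S\subseteq E(C)$ is sparse and one edge is prescribed above each edge of $S$, then some good lift contains all the prescribed edges in its core.*

*Proof.* By (4), the rainbow perfect matchings are $v=\alpha(u)+c$ above the last edge and $v=u+c$ above the others. So every return map has the form $u\mapsto\alpha(u)+\gamma$. If the matching above one edge runs through its three possibilities while the others stay fixed, then $\gamma$ takes all three values.

For part 1, choose the matchings containing the prescribed edges, and use an edge outside $S$ to make $\gamma\ne0$. The return map then has a single orbit, of length 3.

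For part 2, choose above each edge of $C$ the rainbow perfect matching that joins the two prescribed vertices. The return map $u\mapsto-u+\gamma$ has one fixed point and one orbit of length 2, so the lift is good. The cycle through the prescribed vertices winds once around $C$, so it is the core.

Part 3 follows from part 1 if $\alpha=1$. If $\alpha=-1$, then $S$ is a matching by (5). The ends of the prescribed edges therefore extend to a choice of one vertex above each vertex of $C$, and part 2 applies. ∎

**Proposition 12.** *Let $|N|=3$, and suppose that $\bar B$ has a triple system. If this system is separated, or if $\alpha=-1$, then $B$ has a separated triple system.*

*Proof.* Let $(F_i,r_i)$ be the system. By (T2), we can choose a vertex $w_i$ above the column end of each $r_i$ so that all the $w_i$ are distinct. For each core $C$ and each $i\in I(C)$, we choose a good lift $L_i$ of $C$ whose core $Z_i$ contains an edge $\hat r_i$ above $r_i$ with column end $w_i$.

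* If $\alpha=1$, Lemma 11(1) with $S=\emptyset$ gives a good lift of $C$ that is a single cycle. Use this same lift for all $i\in I(C)$. It contains a perfect matching above $r_i$, and hence a suitable edge $\hat r_i$.
* If $\alpha=-1$, choose for each $i\in I(C)$ one vertex above each vertex of $C$, including $w_i$. Do this so that different indices in $I(C)$ receive different vertices above every column vertex of $C$. This is possible because $|I(C)|\le3$ and the $w_i$ are distinct. Then apply Lemma 11(2).

Extend $L_i$ to a lift $\hat F_i$ of $F_i$. By (∗), this is a ladder with core $Z_i$. We claim that the rooted ladders
$$(\nu\hat F_i,\ \nu\hat r_i),\qquad \nu\in N,$$
form a separated triple system.

The translates of $\hat F_i$ partition the edges above $F_i$, so (T1) holds.

The translates of $\hat r_i$ use each row vertex above the row end of $r_i$ once, and each symbol above the symbol of $r_i$ once. So (T2) is inherited for row vertices and for symbols. All three translates have column end $w_i$, and the $w_i$ are distinct. So (T2) also holds for column vertices.

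It remains to check (T3) and separation. New cores above distinct old cores are edge-disjoint, so fix an old core $C$.

If $\alpha=1$, the new cores above $C$ are the three edge-disjoint translates of one lift. The roots belonging to any one of them project bijectively onto the roots $r_i$, $i\in I(C)$. The old system is separated, so the new roots are distinct and form a sparse set.

If $\alpha=-1$, the cycles $\nu Z_i$ with $\nu\in N$ and $i\in I(C)$ are pairwise edge-disjoint. Indeed, two with different $i$ share no column vertex, and two with the same $i$ and different $\nu$ share no row vertex. ∎

**Proposition 13.** *Let $|N|=3$. If $\bar B$ has a separated triple system, then $B$ has a forest system.*

*Proof.* Let $(F_i,r_i)$ be the system. We first choose the new roots, and then build ladders through them.

*Step 1: the roots.* We choose edges $\hat r_i$ above the $r_i$, one index at a time, so that the chosen edges always form a rainbow linear forest.

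When we reach the index $i$, condition (T2) shows that at most two of the three symbols above the symbol of $r_i$ have been used. Pick an unused one. The three edges above $r_i$ with this symbol form a perfect matching of the block.

By (T2) again, the degrees in the current forest sum to at most 2 over the three row vertices of this block, and to at most 2 over its three column vertices. The total is at most 4, so one of our three edges has ends whose degrees sum to at most 1. Take this edge as $\hat r_i$. One of its ends was isolated and the other had degree at most 1, so we still have a rainbow linear forest.

*Step 2: the ladders.* Fix a core $C$, and choose distinct elements $\nu_i\in N$ for $i\in I(C)$. The edges $\nu_i^{-1}\hat r_i$ lie above the edges $r_i$, which are distinct and form a sparse set. By Lemma 11(3), some good lift $L$ of $C$ contains all the edges $\nu_i^{-1}\hat r_i$ in its core.

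The translates of $L$ form a resolution of $C$. Put $L_i=\nu_iL$. These are distinct good lifts from that resolution, and the core of $L_i$ contains $\hat r_i$.

By (T1) and (T3), Lemma 7 applies with $m=3$. It partitions the edges of $B$ into ladders $\hat F_i$ such that the core of $\hat F_i$ contains $\hat r_i$. Rooting $\hat F_i$ at $\hat r_i$ gives a forest system. ∎

## 7. Proofs of the theorems

**Proof of Theorem 1.** We prove two statements together by induction on $|G|$, for all groups $G$ with nontrivial cyclic Sylow 2-subgroups and all involutions $\tau\in G$.

* **(A)** $B(G,\tau)$ has a triple system, which can be taken to be separated if $|G|>2$.
* **(B)** If $G\not\cong S_3$, then $B(G,\tau)$ has a forest system.

If $G$ is a cyclic 2-group or $G\cong\mathbb Z_6$, both statements follow from Lemma 5. Otherwise, Burnside's theorem gives a nontrivial normal subgroup $H$ of odd order, which is solvable by the Feit–Thompson theorem. Let $N\le H$ be a minimal normal subgroup of $G$. Then $N$ is elementary abelian of odd order. The quotient $\bar G=G/N$ has nontrivial cyclic Sylow 2-subgroups, so it satisfies (A) and (B). There are three cases.

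1. **$|N|\ge5$.** Proposition 10(b) gives (A). Statement (B) follows from Proposition 10(a) if $\bar G\not\cong S_3$, and from Proposition 10(c) if $\bar G\cong S_3$.
2. **$|N|=3$ and $|\bar G|>2$.** Here $\bar B$ has a separated triple system. Proposition 12 gives (A), and Proposition 13 gives (B).
3. **$|N|=3$ and $|\bar G|=2$.** Since $G\not\cong\mathbb Z_6$, we have $G\cong S_3$ and $\alpha=-1$. Proposition 12 gives (A), and (B) is vacuous.

This completes the induction. Theorem 1 now follows from (B) and Lemma 4 when $G\not\cong S_3$, and from Lemma 6 when $G\cong S_3$. ∎

**Proof of Theorem 2.** Let $n=|G|$. Clearly $\chi(G)\ge n$. If the Sylow 2-subgroups are trivial or non-cyclic, the table has a transversal $T$ by [10, 14, 5, 3]. The $n$ transversals $\{(x,yg):(x,y)\in T\}$, for $g\in G$, partition the table. So $\chi(G)=n$.

Otherwise Theorem 1 gives $\chi(G)\le n+2$. We recall the standard argument for the lower bound. By Burnside's theorem, there is a surjective homomorphism $\varphi:G\to\mathbb Z_t$ with $t$ even and kernel of odd order. Therefore
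$$\sigma:=\sum_{g\in G}\varphi(g)=t/2\ne0\quad\text{in }\mathbb Z_t.$$
Summing $\varphi(x)+\varphi(y)=\varphi(xy)$ over a transversal would give $2\sigma=\sigma$, a contradiction. So every partial transversal has at most $n-1$ cells. Since $(n+1)(n-1)<n^2$, we obtain $\chi(G)\ge n+2$. ∎

Finally, the *diagonal graph* $\Gamma_D(G,k)$ has vertex set $G^k$. Two distinct tuples are adjacent if they differ in exactly one coordinate, or if one is obtained from the other by multiplying all coordinates on the left by the same element. Bailey and Cameron [1, Section 6] showed that its chromatic number is $|G|$ for odd $k$ and at most $\chi(G)$ for even $k$. They noted that the formula in Theorem 2 would imply the following bound, which is now unconditional.

**Corollary 14.** *For every finite group $G$ and every $k\ge1$, the graph $\Gamma_D(G,k)$ has chromatic number at most $|G|+2$.*

## References

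1. R. A. Bailey and P. J. Cameron, *The diagonal graph*, arXiv:2101.02451.
2. N. Besharati, L. Goddyn, E. S. Mahmoodian and M. Mortezaeefar, *On the chromatic number of Latin square graphs*, Discrete Math. 339 (2016); arXiv:1510.02521.
3. J. N. Bray, Q. Cai, P. J. Cameron, P. Spiga and H. Zhang, *The Hall–Paige conjecture, and synchronization for affine and diagonal groups*, J. Algebra 545 (2020), 27–42.
4. N. J. Cavenagh and J. Kuhl, *On the chromatic index of Latin squares*, Contrib. Discrete Math. 10(2) (2015), 22–30.
5. A. B. Evans, *The admissibility of sporadic simple groups*, J. Algebra 321 (2009), 105–116.
6. W. Feit and J. G. Thompson, *Solvability of groups of odd order*, Pacific J. Math. 13 (1963), 775–1029.
7. L. Goddyn and K. Halasz, *All group-based Latin squares possess near transversals*, J. Combin. Des. 28 (2020), 358–365.
8. L. Goddyn, K. Halasz and E. S. Mahmoodian, *The chromatic number of finite group Cayley tables*, Electron. J. Combin. 26(1) (2019), P1.36; arXiv:1805.06979.
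9. M. Hall, Jr., *The Theory of Groups*, Macmillan, 1959.
10. M. Hall and L. J. Paige, *Complete mappings of finite groups*, Pacific J. Math. 5 (1955), 541–549.
11. D. Y. Kang, T. Kelly, D. Kühn, A. Methuku and D. Osthus, *Graph and hypergraph colouring via nibble methods: A survey*, arXiv:2106.13733.
12. N. Pippenger and J. Spencer, *Asymptotic behavior of the chromatic index for hypergraphs*, J. Combin. Theory Ser. A 51 (1989), 24–42.
13. K. Shokri and M. Akbari, *On the chromatic number of Cayley tables of dihedral groups*, arXiv:2611.13274.
14. S. Wilcox, *Reduction of the Hall–Paige conjecture to sporadic simple groups*, J. Algebra 321 (2009), 1407–1428.
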